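# Topological Collet–Eckmann polynomials without Collet–Eckmann critical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every degree $d\ge3$ we construct a real Topological Collet–Eckmann polynomial whose critical points are recurrent, have disjoint orbits, and all fail the Collet–Eckmann condition. Along $d-3$ of the critical orbits, and on a Cantor set of non-precritical points, the derivative tends to zero faster than any prescribed sequence. This answers a question of Gelfert, Przytycki and Rams. A general theorem on rational maps shows that the number $d-3$ is optimal. We also show that the Collet–Eckmann condition for recurrent critical points is not invariant even under quasiconformal conjugacy of the plane.

## 1. Introduction

Let $f$ be a rational map of degree at least 2 with Julia set $J$. Write $\chi_-(x)$ and $\chi_+(x)$ for the lower and upper limits of $\frac1n\log|Df^n(x)|$. A point is *precritical* if its forward orbit contains a critical point.

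A critical point $e\in J$ is *Collet–Eckmann* (CE) if $\chi_-(f(e))>0$. A map without parabolic cycles is CE if all its critical points in $J$ are CE, and RCE if the recurrent ones are. By Przytycki, Rivera-Letelier and Smirnov [PRS], the *Topological Collet–Eckmann* condition (TCE) is equivalent to each of the following.

- **(UHP)** For some $\lambda>1$, $|Df^n(z)|\ge\lambda^n$ whenever $f^n(z)=z\in J$.
- **(ExpShrink)** For some $\lambda>1$ and $r_*>0$, all components of $f^{-n}(B(z,r_*))$, with $z\in J$ and $n\ge1$, have diameter at most $\lambda^{-n}$.
- **(Lyap)** The Lyapunov exponents of the invariant probability measures on $J$ have a positive lower bound.

### Previous results

TCE implies CE if $J$ contains only one critical point [P1], or under slow recurrence assumptions (see [LW, Li, By]). In general it does not. There are semi-hyperbolic counterexamples in [PRS], and one by Przytycki and Rohde with $\chi_-=-\infty$ at one critical value (see [LPS, §1.2]). Moreover, CE is not a quasiconformal invariant [PRS, Appendix C]. In these examples no critical point in $J$ is recurrent.

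Mihalache [Mi] treated recurrent critical points. His Theorem A gives a TCE cubic that is not RCE. One of its critical points is recurrent and not CE, while the other is preperiodic and CE. His Theorem B disproves Świątek's conjecture that RCE is a topological invariant of analytic multimodal maps with negative Schwarzian derivative. Its proof relies on different critical orders: the two polynomials have degrees 3 and 7 and are conjugate only on the interval.

Levin, Przytycki and Shen [LPS] proved that $\chi_-\ge0$ at a critical value in $J$ whose orbit closure is disjoint from those of the other critical values. Gelfert, Przytycki and Rams [GPR, Lemma 6] proved that if $J$ contains one critical point, then only precritical points of $J$ have exponent $-\infty$, that is, $\chi_+=-\infty$. They left the general case open, and the question is repeated in Przytycki's ICM survey [P2].

### New results

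For polynomials, critical points and cycles are understood to be finite. Let $T_d(2\cos t)=2\cos dt$ be the Chebyshev polynomial.

**Theorem 1.** *Let $d\ge3$ and let $(\varepsilon_n)$ be any sequence of positive numbers. Arbitrarily close to $T_d$ there is a real polynomial $f$ of degree $d$, mapping $[-2,2]$ into itself, with simple critical points $b,c,a_1,\dots,a_{d-3}\in(-2,2)$, such that:*

1. *$f$ is TCE, all its cycles are repelling, and $[-2,2]\subset J$.*
2. *The critical orbits are pairwise disjoint, and each accumulates at every critical point.*
3. *For each $e\in\{b,c\}$, $0<|Df^n(f(e))|<\varepsilon_n$ for infinitely many $n$.*
4. *For each $i$, $0<|Df^n(f(a_i))|<\varepsilon_n$ for all large $n$.*
5. *There is a Cantor set $X\subset J$ with $0<|Df^n(x)|<\varepsilon_n$ for all $x\in X$ and all $n\ge1$.*

Take $\varepsilon_n=e^{-n^2}$. Then every critical point is recurrent, and every critical value has $\chi_-=-\infty$. So TCE does not force even one critical point to be CE. At $d-3$ critical values, and on $X$, the exponent exists and equals $-\infty$, although these points are not precritical. This settles the question of [GPR, P2], already with two critical points. By [P1] and [GPR], degree 3 is minimal.

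The next theorem shows that the two exceptions $b,c$ to statement 4 are unavoidable.

**Theorem 2.** *Let $f$ be a rational map and $\mathcal C$ its set of critical points in $J$. Let $b\in\mathcal C$. Suppose that $\mathcal A=\mathcal C\setminus\{b\}$ is nonempty and that no point of $\mathcal A$ is mapped to $b$ by an iterate. Then $\chi_+(f(a))\ge0$ for some $a\in\mathcal A$. If $f$ is TCE, then $\chi_+(f(a))>0$ for some $a\in\mathcal A$.*

Suppose $J$ contains $k\ge2$ critical points, none mapped to another by an iterate. Applying Theorem 2 twice shows that at most $k-2$ of them have $\chi_+<0$ at their critical value. For TCE maps, at most $k-2$ have $\chi_+\le0$. Theorem 1 attains both bounds for every $k$.

**Theorem 3.** *For every $K>1$ there are real quartic polynomials $f^+$ and $f^-$, conjugate by a $K$-quasiconformal homeomorphism of $\mathbb C$ preserving $[-2,2]$, such that:*

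1. *Both map $[-2,2]$ into itself and have three simple real critical points. One escapes to infinity. The other two are recurrent and lie in the Julia set and in $(-2,2)$.*
2. *$f^+$ is CE.*
3. *For $f^-$, both critical values in the Julia set have $\chi_-<0$.*

Since all critical points are real, both maps have negative Schwarzian derivative. Thus Świątek's conjecture fails even for bimodal maps with nondegenerate critical points and a quasiconformal conjugacy.

**Method.** Theorem 1 is proved by a relay construction. At every finite stage the $a_i$ land exactly on $b$ or $c$, so their derivatives eventually vanish. We repeatedly postpone this landing, passing it from $b$ to $c$ and back. A semicontinuity lemma preserves TCE. Its proof uses a binding argument in the spirit of [BC].

Theorem 2 rests, like [LPS], on the fact that a small ball meeting $J$ cannot be mapped into itself. Theorem 3 uses the competition between two multipliers, as in [PRS, Mi], together with the stretching deformation of [BH].

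## 2. Two perturbation lemmas

We work in small real-analytic families of real polynomials $g$. Simple critical points and repelling fixed points depend analytically on $g$, and we usually suppress this dependence.

A *chart* at a real repelling fixed point $p$ with multiplier $\mu$ is a Koenigs coordinate $\varphi=\varphi_g:V\to\mathbb D$, real on the real line and analytic in $g$, with $\varphi(p)=0$. We take $V$ so small that $g$ and $\varphi$ are univalent near $\overline V$. Then
$$\varphi(g(z))=\mu\varphi(z)$$
holds whenever $|\mu\varphi(z)|<1$, and also whenever $z,g(z)\in V$.

Call $y$ a *clean preimage* of $z$ of order $n$ if $g^n(y)=z$ and $Dg^n(y)\ne0$. Clean preimages continue analytically under perturbation. For a critical point $e$, write $e\to_n z$, or just $e\to z$, if $g(e)$ is a clean preimage of $z$ of order $n-1$.

**Lemma 1 (landing).** *Let $(f_t)$ be a real-analytic arc with a fixed point $p$ of multiplier $\mu(t)<-2$ and a real simple critical point $e$. Suppose that $f_0^N(e)=p$ and that $f_t^N(e)\neq p$ for small $t\ne0$. Let real functions $y_k(t)$ converge in $C^1$ to $y(t)\in V\setminus\{p\}$. Then, for all large $k$ of one parity, the function*
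$$\varphi_t(f_t^N(e))-\mu(t)^{-k}\varphi_t(y_k(t))$$
*has a simple zero $t_k>0$, and $t_k\to0$.*

*Proof.* We have $\varphi_t(f_t^N(e))=\beta t^\ell(1+O(t))$ with $\beta\ne0$ and $\ell\ge1$. Put
$$F_k(t)=\mu(t)^k\varphi_t(f_t^N(e))/\varphi_t(y_k(t)).$$
Then $F_k(0)=0$. For large $k$ of the right parity, $F_k(t)\ge \mathrm{const}\cdot2^kt^\ell>0$ on a fixed interval $(0,t_*]$. Hence $F_k(t_k)=1$ for some $0<t_k=O(2^{-k/\ell})$. At this point $F_k'/F_k=\ell/t_k+O(k)\ne0$. ∎

For $t=t_k$, the orbit of $e$ stays in $V$ from time $N$ to time $N+k$, when it equals $y_k$. If $y_k(t)$ is a clean preimage of $z(t)$ of order $s$, then $f_t^{N+k+s}(e)-z(t)$ also has a simple zero at $t_k$.

Let $\Lambda(g)$ be the infimum of $\int\log|g'|\,d\nu$ over the $g$-invariant probability measures on $\mathbb C$. These are carried by the filled Julia set $K(g)$. By ergodic decomposition, it suffices to consider ergodic measures.

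**Lemma 2 (semicontinuity).** *Let $g_k\to f$ be polynomials of the same degree, with simple critical points and a chart at $p$ as above. Let $y_k\to y\in V\setminus\{p\}$, and put*
$$Y_k=\varphi_{g_k}^{-1}\big(\{0\}\cup\{\mu(g_k)^{-i}\varphi_{g_k}(y_k):i\ge0\}\big).$$
*Suppose that for some $N$ and $D$:*

- *(a) $f^N$ maps $y$ and each critical point of $f$ to $p$, with local degree at most $D$;*
- *(b) $g_k^N(y_k)=p$, with the same local degree as that of $f^N$ at $y$;*
- *(c) $g_k^N$ maps each critical point of $g_k$ into $Y_k$.*

*Then $\liminf\Lambda(g_k)\ge\min\{\Lambda(f),\,D^{-2}\log|\mu(f)|\}$.*

*Proof.* The linearization gives the following observation.

$(*)$ If $z_k\to p$ and $g_k^j(z_k)\in Y_k$ for a fixed $j$, then $z_k\in Y_k$ for large $k$.

The critical values of $g_k^N$ are the points $g_k^j(e)$, with $e$ critical and $1\le j\le N$. By (c) and $(*)$, each either lies in $Y_k$ or stays a definite distance from $p$.

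Write $g=g_k$, and put
$$A=\log|\mu(g)|,\quad \theta=1-D^{-2},\quad L_\delta=\log^+(\delta/|g'|),\quad V(r)=\{|\varphi|<r\}.$$
We claim that for each $r\in(0,1)$ there is $\delta>0$ such that, for large $k$ and all ergodic $g$-invariant $\nu$,
$$\int L_\delta\,d\nu\le\theta A\,\nu(V(r)).\tag{1}$$

Take $\delta<1$ so small that $L_\delta=0$ on $V$. Then (1) holds for the Dirac mass at $p$. For every other ergodic measure, a typical orbit never lands on $p$, and hence avoids $Y_k$. Let $z$ be a point of such an orbit with $|g'(z)|<\delta$. It suffices to find $n\ge1$ with
$$\sum_{j<n}L_\delta(g^jz)\le\theta A\,\#\{j<n:g^jz\in V(r)\}.\tag{2}$$
Indeed, the orbit then splits into such blocks and single points where $L_\delta=0$, and Birkhoff's theorem gives (1). Below, constants $C$ may depend on $r$, but not on $k$, $\delta$ or $z$.

For small $\delta$ and large $k$, the point $z$ is near a critical point $e$ of $f$, and $w=g^N(z)$ is near $p$. Put $\zeta=\varphi(w)$ and $\rho=\operatorname{dist}(\zeta,\varphi(Y_k))>0$. The disc of radius $\rho/C$ about $w$ contains no critical value of $g^N$. By Koebe's quarter theorem, it contains the image under $g^N$ of the disc about $z$ of radius $R=\rho/(4C|Dg^N(z)|)$.

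Let $m\le D$ be the local degree of $f^N$ at $e$. The $m$-th derivative of $g^N$ at $z$ is bounded away from zero, so Cauchy's estimate gives $R^m\le C\rho$. Hence $|Dg^N(z)|\ge\rho^{1-1/D}/C$. Since $|g'|$ is uniformly bounded on $K(g)$,
$$\sum_{j<N}L_\delta(g^jz)\le\log\delta+(1-1/D)\log(1/\rho)+C.\tag{3}$$
Also, the orbit of any $v\in V\setminus\{p\}$ begins with $s\ge0$ points of $V(r)$, where
$$As\ge\log(1/|\varphi(v)|)-C.\tag{4}$$

Fix a small $\omega\in(0,1/2)$, depending only on $f$, $y$ and $N$. If $\rho\ge\omega|\zeta|$, then (3), and (4) with $v=w$, give (2) once $\delta$ is small.

Otherwise $\rho=|\zeta-\mu^{-i}\varphi(y_k)|$ for some $i\ge0$, and $\sigma:=|\mu|^i\rho<2\omega$. The points $w,\dots,w':=g^i(w)$ lie in $V$, all but at most $C$ of them lie in $V(r)$, and $|\varphi(w')-\varphi(y_k)|=\sigma$. If $\ell\le D$ is the local degree in (b), then uniformly in $k$,
$$|Dg^N(w')|\asymp\sigma^{\ell-1},\qquad|\varphi(g^Nw')|\asymp\sigma^\ell.$$
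So the $N$ iterates starting at $w'$ contribute at most $(\ell-1)\log(1/\sigma)+C$ to the sum of $L_\delta$. By (4), they are followed by $s$ points of $V(r)$, with $As\ge\ell\log(1/\sigma)-C$. The sum over the whole block is at most
$$\log\delta+(1-1/D)Ai+(\ell-1/D)\log(1/\sigma)+C\le\log\delta+\theta A(i+s)+C.$$
For small $\delta$ this gives (2), and (1) follows.

Now choose ergodic measures $\nu_k$ realizing $\Lambda(g_k)$ up to $1/k$. Along a subsequence realizing the lower limit, they converge weakly to an $f$-invariant measure $\nu$. Use (1) and the identity $\log|g'|=\log\max(|g'|,\delta)-L_\delta$. Letting first $k\to\infty$ and then $r\to0$ gives
$$\liminf\Lambda(g_k)\ge\int\log|f'|\,d\nu-\theta\alpha\log|\mu(f)|,\qquad\alpha=\nu(\{p\}).$$
The right side is at least $(1-\alpha)\Lambda(f)+\alpha D^{-2}\log|\mu(f)|$. ∎

## 3. Proof of Theorem 1

### 3.1. The starting map

Let $T=T_d$. Let $\mathcal P$ be a small neighbourhood of $T$ among the real polynomials of degree $d$ with $g(\pm2)=T(\pm2)$. It has dimension $d-1$. Label the critical points $b,c,a_1,\dots,a_{d-3}$. The fixed point $p=2\cos\frac{2\pi}{d+1}$ of $T$ has multiplier $-d$, so we may assume $\mu<-2$ on $\mathcal P$. Fix a chart at $p$.

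Under $T$, the iterated preimages of any point of $(-2,2)$ are clean, and those of order $s$ become dense in $[-2,2]$ as $s\to\infty$. For each $z$ that is critical or equal to $p$, fix a real clean preimage $y_z\in V\setminus\{p\}$ of $z$. Shrinking $\mathcal P$, we may assume that these continue over $\mathcal P$.

Say that $f\in\mathcal P$ has *type $(b,c;n)$* if
$$a_i\to_n b\ \text{ for all } i,\qquad b\to p,\qquad c\to p,$$
and, for large $N$, the functions
$$x_i(g)=g^n(a_i)-b,\qquad g^N(b)-p,\qquad g^N(c)-p$$
are local coordinates on $\mathcal P$ at $f$. Increasing $N$ only multiplies the last two by functions that do not vanish at $f$. Type $(c,b;n)$ is defined symmetrically.

There are maps of type $(b,c;n)$ arbitrarily close to $T$, with all critical values in $(-2,2)$. To see this, note that for each critical point $e$, the point $T^2(e)\in\{\pm2\}$ is a fixed point of $g^2$ with multiplier $\lambda_e>1$. Let $\psi_e$ be a small chart there. The functions $u_e(g)=\psi_e(g^2(e))$ are local coordinates at $T$. Indeed, a tangent vector killed by all $du_e$ is a polynomial of degree at most $d$ that vanishes at $\pm2$ and at the $d-1$ critical points, so it is zero.

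In each of these charts choose a point $w_e\in(-2,2)$. For $e=b,c$ let it be a clean preimage of $p$. For $e=a_i$ let it be a clean preimage of $b$, of an order independent of $i$. The functions $u_e-\lambda_e^{-k}\psi_e(w_e)$ converge to $u_e$ in $C^1$ near $T$. For large $k$ they therefore have a common zero $f_0$ near $T$, at which they are local coordinates. Since $f_0^{2+2k}(e)=w_e$, this map has the required properties.

The map $f_0$ is semi-hyperbolic and $K(f_0)=J(f_0)$. It satisfies ExpShrink by [CJY], so $\Lambda(f_0)>0$. Fix
$$0<\kappa<\min\{\Lambda(f_0),\tfrac1{64}\log2\}.$$

### 3.2. The relay

Let $f$ have type $(b,c;n)$, with $\Lambda(f)>\kappa$. We perturb it twice. In each step, $N$ is taken so large that the $N$-th iterate of the unperturbed map sends all critical points, and the chosen point $y$, to $p$.

**Step 1: make $b$ land on $c$.** Consider the arc on which all $x_i$ vanish and $g^N(c)=p$, parametrized by $t=g^N(b)-p$. Apply Lemma 1 with $e=b$ and $y_k=y=y_c$. We obtain maps $f'$ tending to $f$ for which
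$$a_i\to_n b\to_l c\to p,$$
with $l\to\infty$. (In the rest of this section, $f'$ and $f''$ denote maps, not derivatives.) Since the zero in Lemma 1 is simple, the functions
$$x_i,\qquad u=g^l(b)-c,\qquad g^N(c)-p$$
are local coordinates at $f'$.

Lemma 2 applies with $D=8$. Its condition (c) holds for $b$ and $c$ by construction, and for $a_i$ by $(*)$. So $\Lambda(f')>\kappa$ for large $k$. Fix such an $f'$.

**Step 2: release $b$, keeping the $a_i$ on $c$.** For $g$ near $f'$ and small $x$,
$$g^l(b+x)-c=u(g)+x^2W(g,x),$$
where $W$ is analytic and $W(f',0)\neq0$. Let $\sigma$ be the sign of $W(f',0)$. Put $\xi(g,x)=x\sqrt{|W(g,x)|}$ and $\xi_i=\xi(g,x_i)$. Then $\xi_i$, $u$ and $g^N(c)-p$ are local coordinates at $f'$, and
$$X_i:=g^{n+l}(a_i)-c=u+\sigma\xi_i^2.$$
Choose any signs $s_i=\pm1$, and define an arc $(f_t)$ through $f'$ by
$$\xi_i=s_it,\qquad u=-\sigma t^2,\qquad g^N(c)=p.\tag{5}$$
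The $d-2$ functions $X_i$ and $g^N(c)-p$ vanish on this arc. For $t\ne0$ their differentials are independent, and their common kernel is the tangent line of the arc.

For small $t\neq0$, the orbit of $a_i$ misses $b$ at time $n$, so $a_i\to_{n+l}c$. The orbit of $b$ misses $c$ at time $l$, and
$$f_t^N(b)=f_t^{N-l}(c-\sigma t^2)\ne p.$$

Apply Lemma 1 to this arc, with $e=b$ and with $y_k=y$ any real clean preimage of $p$ in $V\setminus\{p\}$. We obtain maps $f''$ of type $(c,b;n+l)$ tending to $f'$. Lemma 2 applies with $D=8$, so $\Lambda(f'')>\kappa$ for large $k$.

We need two more features of Step 2.

**(R)** *The point $y$ can be chosen so that its orbit passes arbitrarily close to a prescribed critical point $e$.* Some iterate of $f'$ maps $y_e$ to $p$. The image under this iterate of any small real interval about $y_e$ contains a one-sided neighbourhood of $p$. Since $\mu<0$, it contains some of the points $\varphi^{-1}(\mu^{-i}\varphi(y_p))$, which are clean preimages of $p$. Pulling one back gives $y$ close to $y_e$ and different from it. This preimage is clean because the critical points of an iterate are isolated.

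**(S)** *If $z$ is a real clean preimage of $b$ of order $m$ for $f'$, then $f''$ has two distinct real clean preimages $z_\pm$ of $c$ of order $m+l$, which tend to $z$ as $f''\to f'$.* Solve $\xi(f_t,x_\pm)=\pm t$. By (5), the points $b+x_\pm$ are clean preimages of $c$ of order $l$. Pull them back along the orbit of $z$.

### 3.3. The limit

Let $(b_j,c_j)$ be $(b,c)$ for even $j$ and $(c,b)$ for odd $j$. Choose critical points $e_j$ so that each critical point occurs for infinitely many $j$ of each parity. Choose the signs at stage $j$ so that, for each pair $i\neq i'$, we have $s_i\ne s_{i'}$ at infinitely many stages.

We construct inductively:

- maps $f_j$ of type $(b_j,c_j;n_j)$, with $n_j>j$ and $\Lambda(f_j)>\kappa$;
- nested compact neighbourhoods $\mathcal K_j$ of $f_j$, with diameters tending to 0;
- $2^j$ disjoint compact intervals of level $j$, each containing in its interior a clean $f_j$-preimage of $b_j$ of order $m_j=n_j-n_0$.

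Start with $f_0$, an interval about $b$ in $(-2,2)$, and a neighbourhood $\mathcal K_0$ on which all critical values lie in $(-2,2)$.

Given $f_j$, perform Step 1 with $l>n_j+j$. Take $f'$ in the interior of $\mathcal K_j$, and so close to $f_j$ that the marked preimages remain inside their intervals. Then perform Step 2, using (R) for $e_j$. Put $f_{j+1}=f''$ and $n_{j+1}=n_j+l$. If $f''$ is close enough to $f'$, it lies in the interior of $\mathcal K_j$, and $g=f''$ has the following properties.

1. $|Dg^n(g(a_i))|<\varepsilon_n$ for $n_j\le n<n_{j+1}$, and $|Dg^l(g(b_j))|<\varepsilon_l$.
2. $0<|Dg^n(z_\pm)|<\varepsilon_n$ for $m_j<n\le m_{j+1}$, at the two points supplied by (S) inside each interval of level $j$.
3. $|g^{n_j}(a_i)-b_j|<2^{-j}$, and $|g^r(b_j)-e_j|<2^{-j}$ for some $r>j$.
4. $g^r(e)\ne g^s(e')$ for $1\le r,s\le j$ and distinct critical points $e,e'$, except possibly for pairs $a_i,a_{i'}$ with $s_i=s_{i'}$.

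The upper bounds in 1 and 2 hold because they concern finitely many derivatives, all of which vanish for $f'$. Property 3 holds by construction.

For 4, compare the first times at which orbits hit a critical point. Under $f'$, these times are $n_j-r$, $l-r$ and $\infty$ for the $r$-th iterates of $a_i$, $b_j$ and $c_j$ respectively. So these three classes of points are disjoint for $f'$, and hence for nearby maps. Under $f''$, an equality $g^r(a_i)=g^s(a_{i'})$ forces $r=s$ in the same way. It then gives $x_i=x_{i'}$, so $s_i=s_{i'}$.

All four properties are open. Choose disjoint intervals of level $j+1$ about the points $z_\pm$, inside their parents and shorter than $2^{-j}$. Take these intervals and $\mathcal K_{j+1}\subset\mathcal K_j$ so small that 1–4 hold for all $g\in\mathcal K_{j+1}$, with 2 valid at every point of the new intervals.

Let $f=\lim f_j$. It maps $[-2,2]$ into itself. If $f^n(z)=z$, Hurwitz's theorem gives fixed points $z_j\to z$ of $f_j^n$. Since $\Lambda(f_j)>\kappa$, we get $|Df^n(z)|\ge e^{\kappa n}$. Thus all cycles are repelling, $K(f)=J$, and $f$ satisfies UHP. This is statement 1 of the theorem.

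By property 4 the critical orbits are pairwise disjoint. No critical point is periodic, so no critical value is precritical. By property 3, the sets $\omega(b)$ and $\omega(c)$ contain every critical point. Also $\omega(a_i)$ contains $b$, and hence contains $\omega(b)$. This is statement 2. Property 1 gives statements 3 and 4. Property 2 gives statement 5 for the Cantor set defined by the nested intervals. ∎

## 4. Proof of Theorem 2

In this section $f$ has degree $d$, and we use the spherical metric. We use the following standard fact.

**(F)** If an open set $U$ meets $J$, then $f^n(U)\supset J$ for all large $n$.

In particular, for small $r$ and $m\ge1$, an inclusion $f^m(B(b,r))\subset B(b,\sigma)$ implies $\sigma>r$. For TCE maps we need more.

**Lemma 3.** *If $f$ is TCE, there are $L\ge1$, $\gamma>0$ and $r_0\in(0,1/e)$ such that, for radii in $(0,r_0]$:*

- *(a) if $x,z\in J$ and $f^n(B(x,\rho))\subset B(z,s)$, then $n+\log(1/s)\le L\log(1/\rho)$;*
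- *(b) if $m\ge1$ and $f^m(B(b,r))\subset B(b,\sigma)$, then $\sigma\ge e^{\gamma m}r$.*

*Proof.* Take $\lambda>1$ valid in both UHP and ExpShrink, and $r_0\le r_*$.

(a) Let $M_0\ge2$ be a Lipschitz constant for $f$, and put $k=\lfloor\log(r_*/s)/\log M_0\rfloor$. Then $f^{n+k}(B(x,\rho))\subset B(f^kz,r_*)$. So $\rho\le\lambda^{-n-k}$, which gives (a).

(b) Rotate the sphere so that $b=0$. Since $b$ is not periodic, taking $r_0$ small forces $m$ to be large. Bounded factors are therefore harmless, and we may use Euclidean discs $\mathbb D_r$ and $\mathbb D_\sigma$.

Fix a small $R$ such that $\mathbb D_R$ contains no non-repelling periodic point. By ExpShrink, all pullbacks of $\mathbb D_R$ are uniformly small when $R$ is small. Each then contains at most one critical point, necessarily in $\mathcal C$, and so all are simply connected.

Let $W$ be the component of $f^{-m}(\mathbb D_R)$ containing $\mathbb D_r$, and let $D$ be the degree of $f^m$ on $W$. No point of $\mathcal C$ is periodic. Hence the gaps between the times $j<m$ at which $f^j(W)$ contains a given critical point tend to infinity as $R\to0$. Choosing $R$, and then $r_0$, small enough, we obtain
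$$D^2\le\lambda^{m/2},\qquad W\subset\mathbb D_{R/2},\qquad 3\sigma<R/2.$$

By Rouché's theorem, $H(z)=f^m(z)-z$ has $D$ zeros in $W$. At each of them $|H'|\ge\lambda^m-1$, by UHP. On $\mathbb D_r$ we have $|H|<2\sigma$. Let $U$ be the component of $\{z\in W:|H|<3\sigma\}$ containing $\mathbb D_r$. It is relatively compact in $W$, and simply connected by the maximum principle.

Let $\psi:\mathbb D\to U$ be conformal with $\psi(0)=0$, so that $|\psi'(0)|\ge r$. Then $P=H\circ\psi/(3\sigma)$ is a Blaschke product of degree at most $D$, with simple zeros and $0<|P(0)|<1/3$. We claim that $P$ has a zero $\zeta$ with
$$|\zeta|\le1-\tfrac1{3D},\qquad|P'(\zeta)|\le2D.$$

By Schwarz–Pick, any zero with $|\zeta|\le1/2$ will do. Suppose there is none. Write $P=P_0P_1$, where the Blaschke product $P_1$ collects the zeros of modulus greater than $1-\frac1{3D}$. Then $|P_1(0)|\ge2/3$, so $|P_0(0)|<1/2$. Integrating $1/(\zeta P_0(\zeta))$ over the unit circle gives
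$$\Big|\frac1{P_0(0)}+\sum_{P_0(\zeta)=0}\frac1{\zeta P_0'(\zeta)}\Big|\le1.$$
So some zero of $P_0$ satisfies $|\zeta P_0'(\zeta)|\le D$. There $|P'|\le|P_0'|\le2D$, which proves the claim.

Koebe's distortion theorem gives $|\psi'(\zeta)|\ge r/(24D)$. Therefore
$$\lambda^m-1\le|H'(\psi(\zeta))|\le144D^2\sigma/r.$$
Since $m$ is large, (b) follows with $\gamma=\frac13\log\lambda$. ∎

We prove both assertions of Theorem 2 together, by contradiction. Choose parameters as follows.

- *General case.* Assume $\chi_+(f(a))<-2\epsilon<0$ for all $a\in\mathcal A$. Put $\theta=\gamma=0$ and $\beta=-\epsilon$.
- *TCE case.* Assume $\chi_+(f(a))\le0$ for all $a\in\mathcal A$. Take $L,\gamma$ from Lemma 3. Put $\theta=1/(8L)$ and $\beta=2\epsilon$, with $\epsilon>0$ so small that $\beta<\theta\gamma$ and $3L(d+1)\beta\le\theta$.

Define
$$\Delta_n(x)=e^{\epsilon n}|Df^n(x)|,\qquad E(a,n)=e^{-\beta n}\Delta_n(f(a)).$$
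In both cases $\gamma-\beta\ge\theta\gamma-\beta>0$, and there is $M$ with $E(a,n)\le M$ for all $a\in\mathcal A$ and $n\ge0$.

Call $(a,n)$ a *visit* if its *weight* $E(a,n)$ is positive. Its *ratio* is
$$q(a,n)=\operatorname{dist}(f^{n+1}(a),b)^{1-\theta}/E(a,n).$$
The hypothesis on $b$ makes every ratio positive. We will find visits of unbounded weight.

**Step 1: following a ball.** Choose $\eta\in(0,1/2)$ so that $|Df(z)|\le e^\epsilon|Df(x)|$ whenever $x\in J$ and $\operatorname{dist}(z,x)\le\eta\operatorname{dist}(x,\mathcal C)$. In the TCE case, also require $\eta\operatorname{diam}J\le r_0$.

Given $x\in J$ and $\rho>0$, let $n\ge0$ be the first time at which $\rho\Delta_n(x)>\eta\operatorname{dist}(f^nx,\mathcal C)$. By induction, $f^j(B(x,\rho))\subset B(f^jx,\rho\Delta_j(x))$ for $j\le n$. So $n$ is finite by (F). For any fixed $K\ge1+1/\eta$, there is then $c\in\mathcal C$ with
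$$f^n(B(x,\rho))\subset B(c,s),\qquad s=K\rho\Delta_n(x)>0.\tag{6}$$

In the TCE case, Lemma 3(a) at times $n-1$ and $n$ gives, for small $\rho$,
$$n\le2L\log(1/\rho),\qquad s\ge\rho^L.\tag{7}$$
Hence in both cases
$$e^{\beta n}s^{-\theta}\le\rho^{-1/4}.\tag{8}$$

Take $K$ so large that, for small $r$, we have $f(B(c,r))\subset B(f(c),Kr^2)$ for $c\in\mathcal C$, and $f(B(b,r))\subset B(f(x),Kr|Df(x)|)$ whenever $\operatorname{dist}(x,b)=r$.

**Step 2: small balls about $\mathcal A$ reach $b$.** *For $a\in\mathcal A$ and small $\sigma$, there are $N\ge1$, $s>0$, and a visit of weight $E'$ and ratio $q'$, such that*
$$f^N(B(a,\sigma))\subset B(b,s),\qquad q'\le s^{1-\theta}/E'\le K^2\sigma^{3/2}.\tag{9}$$

Apply (6) to $x=f(a)$ and $\rho=K\sigma^2$. By (8),
$$s^{1-\theta}/E(a,n)=K\rho e^{\beta n}s^{-\theta}\le K^2\sigma^{3/2}.$$
Since $E(a,n)\le M$, this also gives $s\le\sigma/2$. If $c=b$, we are done. Otherwise repeat with $B(c,\sigma/2)$. By (F), the process terminates.

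In particular, there are visits of arbitrarily small ratio.

**Step 3: doubling the weight.** *There is $q_0>0$ such that, given a visit of weight $E$ and ratio $q\le q_0$, there is a visit of weight at least $2E$ and ratio at most $q$.*

Let the given visit be $(a,n)$. Put $x=f^{n+1}(a)$ and $r=\operatorname{dist}(x,b)>0$. Then $r^{1-\theta}\le Mq_0$, so $r$ is small. Apply (6) to $f(x)$ and $\rho=Kr|Df(x)|\ge r^{d+1}$. We obtain $m\ge1$ and $c\in\mathcal C$ with
$$f^m(B(b,r))\cup\{f^mx\}\subset B(c,\sigma),\qquad\sigma=K^2r\Delta_m(x)>0.$$
By the chain rule,
$$E(a,n+m)=K^{-2}e^{-\beta m}(\sigma/r)E.\tag{10}$$
In the TCE case, (7) gives $m\le3L(d+1)\log(1/r)$. So $e^{\beta m}\le r^{-\theta}$ in both cases, and (10) yields $\sigma\le K^2Mq$.

Suppose $c=b$. Then $\sigma\ge e^{\gamma m}r$, by (F) or Lemma 3(b). So (10) gives
$$E(a,n+m)\ge K^{-2}e^{(\gamma-\beta)m}E,\qquad q(a,n+m)\le K^2e^{-(\theta\gamma-\beta)m}q.$$
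The point $b$ is not periodic and $\operatorname{dist}(f^mb,b)\le K^2Mq_0$. Thus $m$ is large when $q_0$ is small, and $(a,n+m)$ is the required visit.

Suppose $c\in\mathcal A$. Apply (9) to $B(c,\sigma)$. Then $f^{N+m}(B(b,r))\subset B(b,s)$, so $s>r$. With $C=K^2(K^2M)^{3/2}$ we get
$$qE=r^{1-\theta}\le Cq^{3/2}E',\qquad q'\le Cq^{3/2}.$$
For small $q_0$ this gives $E'\ge2E$ and $q'\le q$.

Steps 2 and 3 produce visits of unbounded weight, contradicting $E\le M$. ∎

## 5. Proof of Theorem 3

### 5.1. A deformation that changes a ratio of exponents

Let $S(x)=3x-x^3=-T_3(x)$. Let $\mathcal Q$ be a small neighbourhood of $S$ in the real family
$$g(x)=S(x)+(x^2-4)(\alpha x^2+\beta x+\gamma).$$
These maps exchange $\pm2$. They have critical points $b\approx1$ and $c\approx-1$, and fixed points $p\approx\sqrt2$ and $q\approx-\sqrt2$ with multipliers $\mu_p,\mu_q<-2$. Put $A=\log|\mu_p|$ and $B=\log|\mu_q|$.

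For $\alpha\ne0$ there is a third real critical point. It escapes, because its image has size $\asymp|\alpha|^{-3}$ and the escape radius is $O(|\alpha|^{-1})$.

Fix charts $\varphi^p$ and $\varphi^q$. In each, choose real clean preimages of $b,c,p,q$ satisfying $0<|\varphi|<1/2$. Also choose clean preimages of $q$ in $(-2,2)$ near $\pm2$, as in §3.1. Shrink $\mathcal Q$ so that all these choices persist.

The equations $g(b)=2$ and $g(c)=-2$ define a curve in $\mathcal Q$,
$$S_\alpha=S+\alpha w+O(\alpha^2),\qquad w=(x^2-4)(x^2-1).$$
At $x=\pm\sqrt2$ and $\alpha=0$, the fixed point moves with velocity $w/(1-S')=-1/2$. Its multiplier has derivative $w'(x)-S''(x)/2=x$. So $A/B$ is strictly monotone along the curve near $\alpha=0$.

We recall *stretching* [BH]. Let $g$ be a real quartic with Green function $G$, and let $s>0$. Consider the $g$-invariant Beltrami coefficient equal to $\frac{s-1}{s+1}\,G_{\bar z}/G_z$ off $K(g)$ and to 0 on $K(g)$. Let $h_g$ be its integrating map fixing $\pm2$ and $\infty$. This map commutes with complex conjugation, and $g^\sharp=h_g\circ g\circ h_g^{-1}$ is a real quartic with Green function $sG\circ h_g^{-1}$.

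Both $h_g$ and $g^\sharp$ are continuous in $(g,s)$ at every $g$ for which $K(g)$ has zero area, since the Beltrami coefficients then converge almost everywhere. This applies when $b$ and $c$ land on repelling cycles. Indeed, then $K(g)=J(g)$, and almost every orbit in $J(g)$ tends to the postcritical set [Mc, Theorem 3.9], which only countably many do.

Fix a small $\alpha\neq0$. Then fix $s\ne1$ very close to 1, so that in particular every $h_g$ is $K$-quasiconformal. The map $S_\alpha^\sharp$ lies on the curve above. It differs from $S_\alpha$, because the Green function at the escaping critical point has changed.

Hence there are $\tau>0$ and $0<\kappa<\frac12\log2$ such that $A-\tau B>2\kappa$ for one of $S_\alpha,S_\alpha^\sharp$, and $A-\tau B<-2\kappa$ for the other. For $g$ near $S_\alpha$, call the corresponding members of the pair $\{g,g^\sharp\}$ respectively $g^+$ and $g^-$.

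By continuity at $S_\alpha$, there is a neighbourhood $\mathcal U$ of $S_\alpha$, in the plane where $\alpha$ is fixed, such that for $g\in\mathcal U$:

- $g^\pm\in\mathcal Q$ and $\pm(A-\tau B)(g^\pm)>2\kappa$;
- $h_g$ respects the labels $b,c,p,q$;
- $h_g$ maps the sets $\{|\varphi^p|\le\frac12\}$ and $\{|\varphi^q|\le\frac12\}$ into the corresponding chart domains of $g^\sharp$.

### 5.2. Two moves

Call $f\in\mathcal U$ *marked* if each $e\in\{b,c\}$ satisfies $e\to z_e$ for some $z_e\in\{p,q\}$, and the two functions $g^N(e)-z_e$ are local coordinates at $f$ for large $N$. The argument of §3.1, applied at $S_\alpha$, gives a marked map $f_0$ with $b\to q$, $c\to q$ and $f_0(b),f_0(c)\in(-2,2)$.

Let $f$ be marked and $\{e,e'\}=\{b,c\}$. Let $(f_t)$ be the arc $g^N(e')=z_{e'}$, parametrized by $t=g^N(e)-z_e$. Each move below produces marked maps $g_k\to f$. By continuity of stretching, $g_k^\pm\to f^\pm$.

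**Move I.** Suppose $e\to q$. Apply Lemma 1 at $q$, with $y$ the chosen clean preimage of $p$. For the new maps, $e\to p$.

**Move II.** Suppose $e\to p$ and $e'\to q$. Let $y$ be the chosen clean preimage of $e'$ in the chart at $p$, and let $m$ be its order. Let $v$ be the chosen clean preimage of $q$ in the chart at $q$. Write
$$\varphi^q(f_t^N(e'+x))=x^2W(t,x),\qquad W(0,0)\ne0.$$
For large $j$ of one parity, the equation $x^2W=\mu_q^{-j}\varphi^q(v)$ has a real solution $x_j(t)\neq0$ that tends to 0 in $C^1$. This follows by taking square roots and inverting $x\mapsto x\sqrt{|W|}$.

Choose $j=j(k)$ of that parity with $|j-2\tau k|\le1$. Let $y_k(t)$ be the point near $y(t)$ with $f_t^m(y_k)=e'+x_j$. It is a clean preimage of $q$, and $y_k\to y$ in $C^1$. Lemma 1 at $p$ now gives marked maps with $e\to q$. The orbit of $e$ spends $k$ steps near $p$ and passes close to $e'$ at time $T=N+k+m$. It then spends $j$ steps near $q$, leaves through $v$, and lands on $q$.

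**Derivative estimates.** Let $g$ be either $g_k^+$ or $g_k^-$, and put $L(n)=\log|Dg^n(g(e))|$. Below, $A$ and $B$ are evaluated at $g$, and $O(1)$ is uniform in $k$ and $n$.

For both signs, the long orbit pieces lie in the charts. A piece of length $i$ therefore contributes $Ai+O(1)$ or $Bi+O(1)$. The remaining pieces have bounded total length. They converge to orbit pieces avoiding the critical points, except for the single point $z=g^T(e)$ in Move II.

The point $g^N(z)$ stays in the chart at $q$ for $j$ steps and ends a definite distance from $q$. Hence
$$|g'(z)|^2\asymp|z-e'|^2\asymp|g^N(z)-q|\asymp|\mu_q|^{-j}.$$
So in Move II,
$$L(n)=\begin{cases}An+O(1),&n<T,\\(A-\tau B)T+B(n-T)+O(1),&n\ge T.\end{cases}\tag{11}$$
In Move I, and for $e'$ in either move, the logarithm of the derivative is at least $n\log2-O(1)$.

### 5.3. The limit

Choose $C_0$ so that $f=f_0$ satisfies
$$\log|D(f^+)^n(f^+(e))|>\kappa n-C_0\qquad(n\ge1,\ e=b,c).\tag{12}$$
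Both moves preserve (12), with the same $C_0$, when $k$ is large. Indeed, the estimates above give the lower bound $2\kappa n-O(1)$ for $g_k^+$. This proves (12) for $n$ beyond a threshold independent of $k$. The finitely many remaining inequalities persist by continuity.

On the other hand, by (11), Move II with large $k$ gives
$$\log|D(g_k^-)^T(g_k^-(e))|<-\kappa T.\tag{13}$$

Starting from $f_0$, perform Moves I and II for $b$, then for $c$, then for $b$, and so on. Call the result of the $i$-th round $f_i$. In that round take $T>i$, with the $T$-th iterate of $e$ within $2^{-i}$ of $e'$ for both maps $f_i^\pm$.

These conditions and (13) are open. As in §3.3, we retain them on nested compact neighbourhoods of the pairs $(f_i^+,f_i^-)$ in $\mathcal Q\times\mathcal Q$, with diameters tending to 0. We choose the first neighbourhood to consist of pairs of quartics that map $b$ and $c$ into $(-2,2)$.

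Let $(f^+,f^-)$ be the limit pair. Both maps preserve $[-2,2]$. By compactness of normalized $K$-quasiconformal maps, they are conjugate by such a map preserving $[-2,2]$.

For both maps, $c\in\omega(b)$ and $b\in\omega(c)$, so $b$ and $c$ are recurrent. By (12), both critical values $f^+(b)$ and $f^+(c)$ have $\chi_-\ge\kappa$. Since their orbits are bounded, they lie in the Julia set. The third critical point escapes, so there is no parabolic cycle, and $f^+$ is CE. By (13), both $f^-(b)$ and $f^-(c)$ have $\chi_-\le-\kappa$. ∎
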